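\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb}

\title{\bf Invertible complexes in categorified quantum $sl(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\qb}[2]{\genfrac[]{0pt}{}{#1}{#2}}
\newcommand{\vsp}{\vspace{0.1in}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle
\baselineskip 14pt

\section{Introduction}

Chuang and Rouquier \cite{CR} lifted the simple reflection of $sl(2)$ to an
invertible complex $\Theta,$ the Rickard complex. Realized by singular Soergel
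bimodules or by foams, $\Theta$ is the crossing of two colored strands in
HOMFLYPT and $sl(N)$ link homology \cite{WW,QR}. This leaves the problem of
whether there are invertible complexes which do not come from braids.

We solve this problem for two strands with arbitrary colors. Every invertible
object of the homotopy category is a shift of a power of $\Theta.$ The result
holds for all integrable realizations of categorified quantum $sl(2)$ in which
identity 1-morphisms have connected graded endomorphism rings, over any field and
over $\Z.$ It follows that an invertible complex is determined, up to an even
cohomological shift, by its Euler characteristic. It also follows that the second
and third Reidemeister moves force the complex of singular Soergel bimodules for a
crossing of equally colored strands, up to shifts, mirror image and the trivial
solution. We do not solve the problem for three or more strands.

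Uniqueness of $\Theta$ among complexes with the same terms is known, see
Hogancamp, Rose and Wedrich \cite[Section 2]{HRW}, who build on Cautis \cite{Ca}.
Minimal complexes for powers of $\Theta$ were found by Wang \cite{Wa}. We make no
assumption on the terms. Work of Rouquier and Zimmermann \cite{RZ} and of
Yekutieli \cite{Y} on local algebras implies that an invertible complex acts on
the objects of each simple 2-representation by a shift. Our point is that the
first two of these shifts determine the complex. The reason is that projective
spaces are the only Grassmannians whose cohomology rings have a periodic simple
module. In the opposite direction, Grant \cite{G} constructed derived
equivalences from periodic algebras.

\section{The 2-category} \label{setup}

Let $\kk$ be a field or $\Z.$ We write $\Hom(X,Y)$ for the graded $\kk$-module of
2-morphisms of all degrees. The shift raising degrees by $s$ is denoted $q^s,$ and
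for $f\in\N[q,q^{-1}]$ the corresponding direct sum of shifts of $X$ is denoted
$fX.$ Quantum binomial coefficients are symmetric in $q$ and $q^{-1},$ so the
lowest term of $\qb{n}{r}$ is $q^{-r(n-r)}.$

Let $\cU$ be Lauda's 2-category \cite{L1} over $\kk,$ with the divided powers of
\cite{KLMS}. Its objects are weights $\lambda\in\Z.$ Its 1-morphisms are finite
direct sums of shifts of products of $E^{(r)}$ and $F^{(r)},$ which raise and
lower the weight by $2r.$ The identity 1-morphism of $\lambda$ is $\one_\lambda.$
A symmetry of $\cU$ exchanges $E$ with $F$ and $\lambda$ with $-\lambda.$ We need
four facts from \cite{L1,KLMS}.

\vsp

(a) Put $N=\lambda+2r$ and $d=r(\lambda+r).$ Up to shifts, $F^{(r)}\one_N$ is left
and right adjoint to $E^{(r)}\one_\lambda.$ For $X$ with target $\lambda$ and $Y$
with target $N,$
\begin{equation*}
 \Hom(X,F^{(r)}Y)\cong q^d\Hom(E^{(r)}X,Y),\quad
 \Hom(F^{(r)}Y,X)\cong q^d\Hom(Y,E^{(r)}X).
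\end{equation*}
Taking mates identifies the graded modules $\End(E^{(r)}\one_\lambda)$ and
$\End(F^{(r)}\one_N).$

(b) We have $E^{(r)}E^{(s)}\cong\qb{r+s}{r}E^{(r+s)},$ and likewise for $F.$ If
$\lambda+r-s\ge 0,$ then
\begin{equation*}
 E^{(r)}F^{(s)}\one_\lambda\cong\bigoplus_{t=0}^{\min(r,s)}
 \qb{\lambda+r-s}{t}F^{(s-t)}E^{(r-t)}\one_\lambda .
\end{equation*}

(c) Call a 1-morphism from $\lambda$ to $\mu=\lambda+2r-2s$ \emph{basic} if it is
$F^{(s)}E^{(r)}\one_\lambda$ and $\lambda+\mu\ge0,$ or if it is
$E^{(r)}F^{(s)}\one_\lambda$ and $\lambda+\mu<0.$ Every 1-morphism is a direct sum
of shifts of basic ones. The split Grothendieck ring of $\cU$ is the idempotented
form of quantum $sl(2),$ and the basic 1-morphisms give its canonical basis.

(d) The ring $\End(F^{(r)}\one_\lambda)$ is commutative. It is generated by
bubbles and by symmetric polynomials in $r$ dots.

\vsp

The \emph{height} of a basic 1-morphism is $\lambda+2r$ in the first case of (c),
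and $2s-\lambda$ in the second. It is at least $\max(|\lambda|,|\mu|).$ Let $V(N)$
be the simple module of highest weight $N,$ with the basis $v_j=F^{(j)}v_0,$
$0\le j\le N.$ Then
\begin{equation} \label{action}
 F^{(r)}v_j=\qb{j+r}{r}v_{j+r},\qquad E^{(r)}v_j=\qb{N-j+r}{r}v_{j-r}.
\end{equation}
The height of a basic 1-morphism is the least $N$ for which its class acts
nontrivially on $V(N).$ Since the coefficients in (\ref{action}) lie in
$\N[q,q^{-1}],$ we obtain

\vsp

(e) If $X$ and $Y$ are basic, the height of each basic summand of $XY$ is at least
the height of $X$ and at least the height of $Y.$

\vsp

By a \emph{realization} of $\cU$ we mean a graded additive $\kk$-linear 2-category
$\cK$ with the same objects and 1-morphisms, together with a graded linear
2-functor $\cU\to\cK$ which is the identity on them. The 2-functor need not be
injective or surjective on 2-morphisms. We always assume that

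\vsp

(i) $\one_\lambda\cong0$ in $\cK$ for all but finitely many $\lambda,$

(ii) if $\one_\lambda\not\cong 0,$ then $\End_{\cK}(\one_\lambda)$ vanishes in
negative degrees and equals $\kk$ in degree $0.$

\vsp

The adjunctions and decompositions above are inherited by $\cK.$ Unless we say
otherwise, 2-morphisms are taken in $\cK.$

The main example is the following. Fix $n,$ and for $a+b=n$ send the weight $a-b$
to the ring $\Q[x_1,\dots,x_n]^{S_a\times S_b}.$ Send all other weights to zero.
The divided powers go to shifted rings of invariants of three-part Young
subgroups, viewed as bimodules, and 2-morphisms are all bimodule maps
\cite{L2,HRW}. Conditions (i) and (ii) are clear. Every singular Soergel bimodule
between two such rings is isomorphic to a 1-morphism of this realization, see
\cite{Wi} and \cite[Proposition 5.4]{Wa}. Other examples come from cohomology
rings of Grassmannians \cite{L1} and from foams between two-strand ladder webs
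\cite{QR}.

For $\lambda\ge0$ put $W_j=F^{(j)}E^{(j)}\one_\lambda.$ These are the basic
1-morphisms from $\lambda$ to itself. The height of $W_j$ is $\lambda+2j,$ and
$W_0=\one_\lambda.$ The next degree count is of the kind used in \cite{CKL,CL}.

\begin{prop} \label{positive}
The module $\Hom(W_i,W_j)$ vanishes in negative degrees. In degree $0$ it is
$\kk\cdot\mathrm{id}\cong\kk$ if $i=j$ and $\one_{\lambda+2j}\not\cong0,$ and it
is zero otherwise.
\end{prop}

\emph{Proof:} We first show that, for $\lambda,r\ge0,$ the module
$\End(E^{(r)}\one_\lambda)$ vanishes in negative degrees and agrees in degree $0$
with $\End(\one_{\lambda+2r}).$ Use descending induction on $\lambda,$ which
starts by (i). The case $r=0$ is (ii). For $r>0$ and $N=\lambda+2r,$ facts (a) and
(b) give
\begin{eqnarray*}
 \End(E^{(r)}\one_\lambda) & \cong &
 q^{r(\lambda+r)}\Hom(\one_N,E^{(r)}F^{(r)}\one_N) \\
 & \cong & \bigoplus_{l=0}^r q^{r(\lambda+r)+l(N+l)}\qb{N}{r-l}
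 \End(E^{(l)}\one_N).
\end{eqnarray*}
The lowest term of the $l$-th coefficient is $q^{l(\lambda+l)+l(N+l)}.$ The
exponent is zero for $l=0$ and positive otherwise, which proves the claim.

Now move $F^{(i)}$ across by (a), apply (b) to $E^{(i)}F^{(j)}\one_{\lambda+2j},$
and move the remaining power of $F$ back. With $s=j-i+l$ we get
\begin{equation*}
 \Hom(W_i,W_j)\cong\bigoplus_{l=\max(0,i-j)}^{i} f_l\,\End(E^{(j+l)}\one_\lambda),
\end{equation*}
\begin{equation*}
 f_l=q^{i(\lambda+i)+s(\lambda+2i+s)}\qb{\lambda+i+j}{i-l}\qb{j+l}{l}\qb{j+l}{s}.
\end{equation*}
The lowest term of $f_l$ is $q^{l(\lambda+l)+s(\lambda+s)}.$ The exponent is
positive unless $l=s=0,$ in which case $i=j.$ Finally, a unital $\kk$-algebra which
is free of rank one is spanned by its unit. $\square$

\vsp

All complexes below are bounded, with differentials of internal degree $0.$
Homotopy equivalence is denoted $\simeq,$ and a \emph{shift} of a complex $X$ is
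any $q^bX[c].$

Write the terms of a complex from $\lambda\ge 0$ to itself as sums of shifts of
nonzero $W_j.$ The entries of the differential are then homogeneous elements of
the modules $\Hom(W_i,W_j).$ The complex is \emph{minimal} if all nonzero entries
have positive degree. Over a field a nonzero entry of degree $0$ is invertible,
and it can be removed by Gaussian elimination \cite{BN}. Thus over a field every
such complex is homotopy equivalent to a minimal one.

If $\kk=\Z$ and $k$ is a field, tensoring all 2-morphism groups with $k$ gives a
realization over $k$ with the same nonzero weights.

\begin{corollary} \label{integers}
Let $\kk=\Z$ and let $X$ be a complex from $\lambda$ to itself, with
$\one_\lambda\not\cong0.$ If $X$ is contractible over every field, it is
contractible. If over every field $X$ is equivalent to a shift of $\one_\lambda,$
the same holds over $\Z.$
\end{corollary}

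\emph{Proof:} By symmetry assume $\lambda\ge0.$ Replace each summand $q^sW_j$ of
$X$ by a copy of $\Z,$ and keep only the entries of degree $0.$ By
Proposition~\ref{positive} this is an additive functor, compatible with change of
coefficients. The resulting complex $M$ of abelian groups splits according to
$(j,s).$ Each part is a sum of shifts of $\Z$ and of complexes
$\Z\stackrel{u}{\lra}\Z$ with $u\ge1.$ If $u=1$ occurs, change basis and apply
Gaussian elimination to $X.$ After finitely many steps it no longer occurs.

A summand with $u\ge2$ contributes $2$ to the dimension of the cohomology of $M$
modulo a prime dividing $u.$ So $M=0$ in the first case. In the second case $M$ has
rank one, and by passing to $\Q$ we see that the only term of $X$ is a shift of
$W_0.$ $\square$

\section{Complexes over local algebras}

In this section $k$ is a field and $\Lambda$ is a finite-dimensional commutative
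$\N$-graded $k$-algebra with $\Lambda_0=k.$ Its maximal ideal is $\mm.$ Modules are
graded and finitely generated. Denote by $K(\Lambda)$ the homotopy category of
bounded complexes of free modules.

\begin{prop} \label{ends}
Let $C\in K(\Lambda)$ be nonzero. Assume that the cohomology of $C$ lies in one
degree, or that every morphism $C\to q^bC[c]$ with $c<0$ is zero. Then $C$ is
equivalent to a free module placed in one cohomological degree.
\end{prop}

\emph{Proof:} We may assume that the differential has entries in $\mm.$ Let
$C^s$ and $C^t$ be the first and last nonzero terms. The socle of $C^s$ lies in
$H^s(C),$ and $H^t(C)$ maps onto $C^t/\mm C^t.$ Hence both groups are nonzero.
Compose a projection of $C^t$ onto a one-dimensional quotient with an inclusion
into the socle of $C^s.$ This is a chain map $C\to q^bC[s-t],$ for some $b,$ and it
is nonzero on cohomology. Under either assumption $s=t.$ $\square$

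\vsp

Since $\Lambda$ is indecomposable in $K(\Lambda),$ we recover a fact from
\cite{RZ,Y}.

\begin{corollary} \label{shift}
Let $\Lambda'$ be another such algebra. An equivalence $K(\Lambda)\to K(\Lambda')$
which commutes with shifts takes $\Lambda$ to a shift of $\Lambda'.$
\end{corollary}

\begin{prop} \label{periodic}
Let $\Lambda\ne k.$ Let $C$ be a bounded complex with $C^0=k\oplus L^0$ and
$C^i=L^i$ for $i\ne0,$ where the $L^i$ are free and not all zero. Assume that the
components $L^i\to L^{i+1}$ of the differential have entries in $\mm,$ and that
$H^*(C)$ is one-dimensional and lies in degree $h.$ Then

(1) $h\ne 0,$

(2) $\dim\Lambda$ divides $1-(-1)^h,$

(3) $\Lambda$ is generated by one homogeneous element.
\end{prop}

\emph{Proof:} The socle of $\Lambda$ lies in $\mm.$ Therefore, every component of
the differential with target $L^i$ has image in $\mm L^i,$ and every component with
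source $L^i$ kills the socle of $L^i.$ This includes the components from and to
$k.$

Let $C^s$ and $C^t$ be the first and last nonzero terms. If $s=t,$ then
$H^*(C)=k\oplus L^0$ is too big, so $s<t.$ By the previous paragraph $L^s\ne0$
implies $H^s(C)\ne0,$ and $L^t\ne0$ implies $H^t(C)\ne0.$ Hence one end of $C$ is
the module $k$ in degree $0,$ and the other end is in degree $h.$ This proves (1).
Part (2) follows by taking the Euler characteristic.

Attach $H^h(C)$ to that other end and forget the internal grading. We get an exact
sequence
\begin{equation*}
 0\lra k\lra L_{|h|}\lra\cdots\lra L_1\lra k\lra 0
\end{equation*}
with free $L_i.$ Splicing copies of it gives a free resolution of $k$ with bounded
ranks, so the Betti numbers $\beta_i=\dim\mathrm{Tor}_i^\Lambda(k,k)$ are bounded.

For a commutative noetherian local ring there are integers $\varepsilon_i\ge0$ with
\begin{equation*}
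 \sum_i\beta_iz^i=\prod_{i\ge1}
 \frac{(1+z^{2i-1})^{\varepsilon_{2i-1}}}{(1-z^{2i})^{\varepsilon_{2i}}},
\end{equation*}
where $\varepsilon_1=e=\dim\mm/\mm^2$ and $\varepsilon_2$ is the number of relations
in a minimal presentation \cite[Section 7.1]{Av}. As $\Lambda$ is
finite-dimensional, $\varepsilon_2\ge e$ by Krull's height theorem. Thus the series
is coefficientwise at least $(1+z)^e/(1-z^2)^e=(1-z)^{-e}.$ Bounded coefficients
force $e=1.$ $\square$

\section{The classification}

A complex $X$ of 1-morphisms from $\lambda$ to $\mu$ is \emph{invertible} if
$YX\simeq\one_\lambda$ and $XY\simeq\one_\mu$ for some complex $Y.$

For $\lambda\ge0$ the Rickard complex $\Theta_\lambda,$ from $\lambda$ to
$-\lambda,$ has the form
\begin{equation*}
 \cdots\lra q^2F^{(\lambda+2)}E^{(2)}\one_\lambda\lra
 qF^{(\lambda+1)}E\one_\lambda\lra F^{(\lambda)}\one_\lambda\lra 0,
\end{equation*}
with $F^{(\lambda)}\one_\lambda$ in degree $0.$ It is bounded by (i). For
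$\lambda>0$ define $\Theta_{-\lambda}$ by the symmetry exchanging $E$ and $F.$ We
will not need a formula for the differential.

Over a field, Rickard complexes induce equivalences between the bounded homotopy
categories of opposite weight categories in any integrable 2-representation
\cite{R,V}. For derived categories this goes back to \cite{CR}. By (a), the complex
$\Theta_\lambda$ has an adjoint complex. Apply the quoted result to the idempotent
completion of $\cK$ acting on itself. It shows that the unit and counit of the
adjunction are homotopy equivalences, so $\Theta_\lambda$ is invertible. The same
is true over $\Z,$ by Corollary~\ref{integers} for the cones of the unit and
counit.

For $m\ge0$ let $\Theta^m\one_\lambda$ be the product
$\cdots\Theta_\lambda\Theta_{-\lambda}\Theta_\lambda$ with $m$ factors. Define
negative powers by taking inverses, so that $\Theta^m\Theta^{m'}\simeq\Theta^{m+m'}.$
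The target of $\Theta^m\one_\lambda$ is $(-1)^m\lambda.$

\begin{theorem} \label{main}
Let $\cK$ be a realization over a field or over $\Z,$ and let $X$ be an invertible
complex from $\lambda$ to $\mu,$ where $\one_\lambda\not\cong0.$ Then
$\mu=\pm\lambda$ and
\begin{equation*}
 X\simeq q^b\,\Theta^m\one_\lambda[c]
\end{equation*}
for some integers $m,b,c.$ The equivalence is unique up to homotopy and a unit of
$\kk.$ If $\one_{|\lambda|+2}\not\cong0,$ the integers $m,b,c$ are unique.
\end{theorem}

In the main example $\one_{|\lambda|+2}\not\cong 0$ as soon as both colors $a$ and
$b$ are positive. The invertible complexes of singular Soergel bimodules over
$\Q[x_1,\dots,x_n]^{S_a\times S_b}$ then form the group $\Z^3.$ It is generated by
the two shifts together with the crossing if $a=b,$ and with the full twist if
$a\ne b.$

\begin{corollary} \label{euler}
Two invertible complexes with the same Euler characteristic in the split
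Grothendieck group of $\cK$ are homotopy equivalent up to an even cohomological
shift.
\end{corollary}

\begin{corollary} \label{braid}
Let $X$ be an invertible complex of singular Soergel bimodules over $\Q$ on two
strands of color $a\ge1.$ On three strands of color $a,$ let $X_1$ and $X_2$ be
copies of $X$ on the first two and the last two strands. If
$X_1X_2X_1\simeq X_2X_1X_2,$ then $X$ is equivalent to a shift of $\one_0,$
$\Theta_0$ or $\Theta_0^{-1}.$
\end{corollary}

The proofs occupy the next section.

\section{Proof}

Until the passage to $\Z$ below, $\kk=k$ is a field.

\vsp

We begin by building the minimal categorifications of \cite{CR} out of $\cK,$ in
the manner of cell 2-representations \cite{MM}. Fix $N\ge0$ with
$\one_N\not\cong0.$ Let $\cM^N_\mu$ be the category of 1-morphisms from $N$ to
$\mu,$ modulo the ideal spanned by

\vsp

-- 2-morphisms which factor through a basic 1-morphism of height $>N,$

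-- horizontal products of a 2-morphism with an element of $\End(\one_N)$ of
positive degree.

\vsp

By (e), left multiplication by 1-morphisms preserves these ideals. So $\cK$ acts on
the categories $\cM^N_\mu,$ and the adjunctions (a) descend to them.

By Proposition~\ref{positive} at the weight $N,$ the ideal meets $\End(\one_N)$
exactly in its part of positive degree. Hence $\cM^N_N$ is the category of
finite-dimensional graded vector spaces. If $|\mu|>N,$ then $\cM^N_\mu=0.$

Let $\mu=N-2j$ with $0\le j\le N.$ The only basic 1-morphism of height $N$ from $N$
to $\mu$ is $P=F^{(j)}\one_N.$ Let $\Lambda$ be its endomorphism algebra in
$\cM^N_\mu.$ By (b) we have $E^{(j)}P\cong\qb{N}{j}\one_N$ in $\cM^N_N,$ and by (a)
\begin{equation} \label{lambda}
 \Lambda\cong q^{j(N-j)}\Hom_{\cM^N_N}(\one_N,E^{(j)}P)\cong q^{j(N-j)}\qb{N}{j}k .
\end{equation}
Both the adjunction and the inclusions of the summands $q^s\one_N$ into $E^{(j)}P$
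come from $\cU.$ Therefore, $\Lambda$ is a quotient of $\End_{\cU}(P),$ and it is
commutative by (d). So $\Lambda$ is an algebra of the kind considered in Section 3,
and $\cM^N_\mu$ is the category of free $\Lambda$-modules. Sending $P$ to $v_j$
identifies the split Grothendieck group of $\bigoplus_\mu\cM^N_\mu$ with the
$\Z[q,q^{-1}]$-span of the $v_j$ in $V(N).$

\vsp

An invertible complex $X$ from $\lambda$ to $\mu$ induces an equivalence between the
homotopy categories of $\cM^N_\lambda$ and $\cM^N_\mu.$ Invertibility of $X$ and
$\Theta$ shows that $\one_{\pm\lambda}$ and $\one_{\pm\mu}$ are all nonzero. If
$|\lambda|\ne|\mu|,$ take $N=\min(|\lambda|,|\mu|).$ Exactly one of the two
categories is then zero, which is impossible. Thus $\mu=\pm\lambda.$

Let $N\ge|\lambda|$ have the parity of $\lambda,$ with $\one_N\not\cong0.$ By
Corollary~\ref{shift}, $X$ takes the generator of $\cM^N_\lambda$ to a shift of the
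generator of $\cM^N_\mu.$ Denote its cohomological degree by $h_N(X).$ These
integers add under composition.

We compute two of them for $\Theta_{\pm\lambda},$ where $\lambda\ge0.$ For
$N=\lambda$ only the term of degree $0$ acts nontrivially, and by (\ref{action}) it
takes generator to generator. For $N=\lambda+2$ only the terms of degrees $0$ and
$-1$ act nontrivially. By (\ref{action}) they take the generator to $[N-1]$ and
$q[N]$ copies of the generator, so the Euler characteristic is
\begin{equation} \label{char}
 [N-1]-q[N]=-q^{\lambda+2}.
\end{equation}
The sign tells us which of the two degrees survives:
\begin{equation} \label{htheta}
 h_\lambda(\Theta_{\pm\lambda})=0,\qquad h_{\lambda+2}(\Theta_{\pm\lambda})=-1 .
\end{equation}

\vsp

Multiplying $X$ by Rickard complexes on either side, we reduce the theorem to the
case $\lambda=\mu\ge0.$ The main step is the following.

\begin{prop} \label{key}
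Let $X$ be an invertible complex from $\lambda\ge0$ to itself which is not
equivalent to a shift of $\one_\lambda.$ Then $\one_{\lambda+2}\not\cong0,$ and
$h_{\lambda+2}(X)-h_\lambda(X)$ is nonzero. It is even if $\lambda>0.$
\end{prop}

\emph{Proof:} Take $X$ minimal. On $\cM^\lambda_\lambda$ the 1-morphisms $W_i$ with
$i>0$ act by zero, and so do all entries of the differential. Since $X$ acts by a
shift, it contains exactly one copy of $W_0.$ Shift $X$ so that this copy is
$\one_\lambda$ in degree $0.$ Then $h_\lambda(X)=0.$

Let $j\ge1$ be the least positive index such that $W_j$ occurs in $X.$ Put
$N=\lambda+2j.$ We have $\one_N\not\cong0$ because $W_j\not\cong 0.$ Let
$P\in\cM^N_\lambda$ and $\Lambda$ be as above. For a 1-morphism $Y$ from $\lambda$ to
itself put
\begin{equation*}
 B(Y)=\Hom_{\cM^N_\lambda}(P,YP).
\end{equation*}
An element $\alpha\in\Lambda$ acts on $\phi\in B(Y)$ at the source, by
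$\phi\circ\alpha,$ and at the target, by $(\mathrm{id}_Y\,\alpha)\circ\phi.$ This
makes $B$ an additive functor to graded $\Lambda$-bimodules. We claim that
\begin{equation} \label{bimodules}
 B(W_0)=\Lambda,\qquad B(W_j)\cong q^{-j(N-j)}\Lambda\otimes_k\Lambda,\qquad
 B(W_i)=0 \mbox{ for } i>j.
\end{equation}
The first equality is clear, and the last holds by (e). For the second, write
$E^{(j)}P\cong U\otimes_k\one_N$ in $\cM^N_N,$ where $U=\Hom(\one_N,E^{(j)}P).$ By
naturality of the adjunction in (\ref{lambda}), $U\cong q^{-j(N-j)}\Lambda$ as a
module over the endomorphisms of $P.$ Applying $F^{(j)}$ gives
$W_jP\cong U\otimes_kP.$ Hence $B(W_j)\cong U\otimes_k\Lambda,$ with the target action
on the first factor and the source action on the second.

By the choice of $j,$ formula (\ref{bimodules}) describes all terms of the complex
$B(X).$ They are free for the target action. Since $XP$ is equivalent to a shift of
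$P,$ the cohomology of $B(X)$ lies in the single degree $h=h_N(X)$ and has dimension
$\dim\Lambda.$ By Proposition~\ref{ends}, for the target action $B(X)$ is homotopy
equivalent to a free module of rank one in degree $h.$

Use the target action to form $C=k\otimes_\Lambda B(X).$ Its cohomology is
one-dimensional and lies in degree $h.$ The source action makes $C$ a complex of
$\Lambda$-modules. It has one summand $k,$ in degree $0,$ and a free summand of rank
one for each copy of $W_j$ in $X.$ The components of the differential between free
summands are induced by endomorphisms of $W_j$ of positive degree, so they lie in
$\mm.$ Also $\dim\Lambda=\binom{N}{j}>1.$ Thus Proposition~\ref{periodic} applies
to $C.$

If $j\ge2,$ then also $N-j=\lambda+j\ge2,$ and by (\ref{lambda}) the graded dimension
of $\Lambda$ is $1+q^2+2q^4+\cdots.$ Such an algebra is not generated by one
homogeneous element, contrary to (3). Therefore, $j=1,$ and
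$\dim\Lambda=N=\lambda+2.$ By (1) we have $h\ne0.$ By (2), $h$ is even if
$\lambda>0.$ $\square$

\vsp

Let $X$ be any invertible complex from $\lambda\ge0$ to itself. If
$\one_{\lambda+2}\cong0,$ then $X$ is equivalent to a shift of $\one_\lambda.$
Otherwise put $m=h_\lambda(X)-h_{\lambda+2}(X).$ If $\lambda>0,$ then $m$ is even, so
in all cases $\Theta^{-m}X$ is an invertible complex from $\lambda$ to itself. By
(\ref{htheta}) the functions $h_\lambda$ and $h_{\lambda+2}$ agree on it. By
Proposition~\ref{key} it is equivalent to a shift of $\one_\lambda,$ so
$X\simeq q^b\Theta^m\one_\lambda[c].$ Formula (\ref{htheta}) shows that no other $m$
is possible, and $b,c$ are read off from the action on $\cM^\lambda_\lambda.$

By (\ref{char}), the Euler characteristic of this complex acts on the weight
$\lambda$ spaces of $V(\lambda)$ and $V(\lambda+2)$ by the scalars
\begin{equation} \label{scalars}
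 (-1)^cq^b\qquad\mbox{and}\qquad(-1)^cq^b(-q^{\lambda+2})^m .
\end{equation}

\vsp

Now let $\kk=\Z.$ Passing to $\Q$ gives $\mu=\pm\lambda$ and the uniqueness of
$m,b,c,$ and we may again assume $\lambda=\mu\ge0.$ Over each field $k$ the complex
$X$ is equivalent to a shift of some $\Theta^{m(k)}\one_\lambda.$ If
$\one_{\lambda+2}\cong 0,$ we can take $m(k)=0.$ Otherwise $m(k)$ is determined by the
ratio of the scalars (\ref{scalars}). These are computed from the terms of $X$ by
(\ref{action}), so they do not depend on $k.$ In both cases there is one $m$ for which
$\Theta^{-m}X$ is equivalent to a shift of $\one_\lambda$ over every field.
Corollary~\ref{integers} gives the same over $\Z.$

For the uniqueness of the equivalence we argue as in \cite[Proposition 1]{Kh}.
Multiplication by the inverse of $X$ identifies the ring of degree $0$ endomorphisms
of $X,$ up to homotopy, with that of $\one_\lambda.$ This ring is $\kk$ by (ii).
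Theorem~\ref{main} follows. $\square$

\vsp

\emph{Proof of Corollary~\ref{euler}:} Multiply one complex by the inverse of the
other, and conjugate by $\Theta$ if the weight is negative. We get an invertible
complex from some $\lambda\ge0$ to itself with the Euler characteristic of
$\one_\lambda.$ Write it as $q^b\Theta^m\one_\lambda[c],$ taking $m=0$ if
$\one_{\lambda+2}\cong0.$ By (\ref{scalars}), $b=m=0$ and $c$ is even. $\square$

\vsp

\emph{Proof of Corollary~\ref{braid}:} Shifts contribute equally to both sides, so by
Theorem~\ref{main} we may take $X=\Theta^m\one_0.$ Singular Soergel bimodules on three
strands categorify the $q$-Schur algebra of $gl(3)$ \cite{Wi}, so their classes act on
the simple module of highest weight $(a+1,a,a-1).$ Its weight space $(a,a,a)$ is the
zero weight space of the adjoint representation. On this space $E_i^{(2)}=0,$ and
$e_i=F_iE_i,$ $i=1,2,$ are distinct operators with
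\begin{equation*}
 e_i^2=[2]e_i,\qquad e_1e_2e_1=e_1,\qquad e_2e_1e_2=e_2 .
\end{equation*}
The complex $X_i$ acts by $(1-qe_i)^m=1+ue_i,$ where $1+[2]u=(-q^2)^m.$ The two sides
of the braid relation differ by
\begin{equation*}
 u(u+q)(u+q^{-1})(e_1-e_2).
\end{equation*}
Hence $u$ is $0,$ $-q$ or $-q^{-1},$ and $m$ is $0,$ $1$ or $-1.$ $\square$

\begin{thebibliography}{99}

\bibitem{Av} L.~Avramov, Infinite free resolutions, in \emph{Six lectures on
commutative algebra}, Progr. Math. 166, Birkh\"auser, 1998.

\bibitem{BN} D.~Bar-Natan, Fast Khovanov homology computations, \emph{J. Knot Theory
Ramifications} 16 (2007).

\bibitem{Ca} S.~Cautis, Clasp technology to knot homology via the affine
Grassmannian, \emph{Math. Ann.} 363 (2015).

\bibitem{CKL} S.~Cautis, J.~Kamnitzer and A.~Licata, Derived equivalences for
cotangent bundles of Grassmannians via categorical $sl_2$ actions, \emph{J. Reine
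Angew. Math.} 675 (2013).

\bibitem{CL} S.~Cautis and A.~Lauda, Implicit structure in 2-representations of
quantum groups, \emph{Selecta Math.} 21 (2015).

\bibitem{CR} J.~Chuang and R.~Rouquier, Derived equivalences for symmetric groups and
$sl_2$-categorification, \emph{Ann. of Math.} 167 (2008).

\bibitem{G} J.~Grant, Derived autoequivalences from periodic algebras, \emph{Proc.
London Math. Soc.} 106 (2013).

\bibitem{HRW} M.~Hogancamp, D.~Rose and P.~Wedrich, A skein relation for singular
Soergel bimodules, arXiv:2107.08117.

\bibitem{Kh} M.~Khovanov, An invariant of tangle cobordisms, \emph{Trans. Amer. Math.
Soc.} 358 (2006).

\bibitem{KLMS} M.~Khovanov, A.~Lauda, M.~Mackaay and M.~Sto\v{s}i\'c, Extended
graphical calculus for categorified quantum $sl(2),$ \emph{Mem. Amer. Math. Soc.} 219
(2012).

\bibitem{L1} A.~Lauda, A categorification of quantum $sl(2),$ \emph{Adv. Math.} 225
(2010).

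\bibitem{L2} A.~Lauda, Categorified quantum $sl(2)$ and equivariant cohomology of
iterated flag varieties, \emph{Algebr. Represent. Theory} 14 (2011).

\bibitem{MM} V.~Mazorchuk and V.~Miemietz, Cell 2-representations of finitary
2-categories, \emph{Compos. Math.} 147 (2011).

\bibitem{QR} H.~Queffelec and D.~Rose, The $sl_n$ foam 2-category: a combinatorial
formulation of Khovanov--Rozansky homology via categorical skew Howe duality,
\emph{Adv. Math.} 302 (2016).

\bibitem{R} R.~Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023.

\bibitem{RZ} R.~Rouquier and A.~Zimmermann, Picard groups for derived module
categories, \emph{Proc. London Math. Soc.} 87 (2003).

\bibitem{V} L.~Vera, Faithfulness of simple 2-representations of $sl_2,$
arXiv:2011.13003.

\bibitem{Wa} J.~Wang, The minimal Rickard complexes of braids on two strands,
arXiv:2510.13764.

\bibitem{WW} B.~Webster and G.~Williamson, A geometric construction of colored
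HOMFLYPT homology, \emph{Geom. Topol.} 21 (2017).

\bibitem{Wi} G.~Williamson, Singular Soergel bimodules, \emph{Int. Math. Res. Not.}
(2011), arXiv:1010.1283.

\bibitem{Y} A.~Yekutieli, Dualizing complexes, Morita equivalence and the derived
Picard group of a ring, \emph{J. London Math. Soc.} 60 (1999).

\end{thebibliography}

\end{document}
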